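\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dt}{\partial_t}
\newcommand{\Dx}{\Delta_x}
\newcommand{\mean}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Lipschitz Ma\~n\'e projectors via a Carleman estimate]
{Lipschitz Ma\~n\'e projectors for the complex Ginzburg--Landau equation
via a Carleman estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kostianko's theorem that the global attractor of a
dissipative equation of complex Ginzburg--Landau type on the 3D torus, with
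non-zero dispersion, has a Lipschitz Ma\~n\'e projector. Spatial and temporal
averaging are replaced by one observation about supports of space-time Fourier
transforms, which yields a Carleman estimate for the linearized equation. The
arithmetic that is needed is proved in full.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

A basic question about a dissipative PDE is whether its long-time behaviour can
be described by a finite system of ODEs, called an inertial form. The global
attractor $\A$ usually has finite box-counting dimension, and then a generic
linear projector $P$ of large finite rank is injective on it, see
\cite{BV,Tem,Rob}. Such a $P$ is called a Ma\~n\'e projector. In general its
inverse on $P\A$ is only H\"older continuous, which does not guarantee
uniqueness for the projected ODEs. One would like this inverse to be Lipschitz,
in which case $P$ is called a \emph{Lipschitz Ma\~n\'e projector}. Romanov
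\cite{Rom1} found several criteria for the existence of such projectors, and
the examples in \cite{EKZ} show that an abstract semilinear parabolic equation
may have none.

The classical sufficient condition is a large gap in the spectrum of the linear
part, which even gives an inertial manifold \cite{FST,Mi,Z}. The Laplacian on
$\T^3=(\R/2\pi\Z)^3$ has no large gaps. For scalar reaction-diffusion
equations, Mallet-Paret and Sell \cite{MPS} overcame this by their spatial
averaging principle, see also \cite{KLSZ,Ani}. The principle does not extend to
general systems, because the average of the linearized nonlinearity is then a
matrix.

In this paper we consider the system
\begin{equation}\label{0.eq}
\Dt\Psi=(1+i\omega)\Dx\Psi-f(\Psi,\bar\Psi),\qquad x\in\T^3,
\end{equation}
where $\Psi$ is complex valued, $\omega\in\R$, and $f$ is a smooth function of
the real and imaginary parts of $\Psi$. The complex Ginzburg--Landau equation
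is the case $f=(1+i\beta)\Psi|\Psi|^2-(1+i\gamma)\Psi$. Kostianko \cite{K}
discovered that dispersion removes the obstacle just described, and proved the
following result.

\begin{theorem}\label{Th0.main}
Let $\omega\ne0$ and let $f$ be smooth. Suppose that for every initial value in
$H^2=H^2(\T^3)$ equation \eqref{0.eq} has a unique solution
$\Psi\in C([0,\infty),H^2)$, and that
\begin{equation}\label{0.dis}
\|\Psi(t)\|_{H^2}\le Q(\|\Psi(0)\|_{H^2})e^{-\alpha t}+C_*,\qquad t\ge0,
\end{equation}
with an increasing function $Q$ and constants $\alpha,C_*>0$ that do not depend
on the solution. Then the solution semigroup has a global attractor $\A$ in
$H^2$, and the orthoprojector $P$ onto the Fourier modes $e^{ik\cdot x}$ with
$|k|^2\le M$ is, for some $M$, a Lipschitz Ma\~n\'e projector:
\begin{equation}\label{0.lip}
\|\Psi_1-\Psi_2\|_{H^2}\le C\|P(\Psi_1-\Psi_2)\|_{L^2},\qquad
\Psi_1,\Psi_2\in\A.
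\end{equation}
Consequently, the dynamics on $\A$ is described by an inertial form with a
Lipschitz vector field.
\end{theorem}

The proof in \cite{K} solves a backward boundary value problem for the
linearized equation. It reduces this problem to a time-nonlocal equation for
the intermediate modes, applies the spatial averaging lemma of \cite{MPS}, and
removes the remaining non-scalar term by two changes of variables from
averaging theory. It then invokes backward uniqueness and Romanov's criterion.
Kostianko, Sun and Zelik \cite{KSZ} later combined the same two averagings with
a cut-off procedure and with cones that depend on the base point. They obtained
an inertial manifold, a stronger conclusion which we do not address.

Our aim is to prove Theorem \ref{Th0.main} without these constructions.
Trajectories on the attractor are defined for all times, so we may multiply the
difference of two of them by a weight and a cut-off and take the Fourier
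transform in $t$ and $x$ together. The operator $\Dt-(1+i\omega)\Dx-\theta$ has
a large symbol outside a compact set $\Sigma$, on which $|k|^2\approx\theta$
and the time frequency is close to $-\omega\theta$. After a scalar change of
variable and up to a small error, the linearized nonlinearity is
$w\mapsto aw+b\bar w$, where $a$ has zero spatial mean and $a,b$ have bounded
frequencies. For suitable $\theta$, \emph{both terms move $\Sigma$ off itself}.
The first does so because the lattice points with $|k|^2\approx\theta$ are far
apart. The second does so because conjugation sends the time frequency
$-\omega\theta$ to $+\omega\theta$. This gives an a priori estimate, and the
estimate gives \eqref{0.lip} directly.

Several ingredients come from earlier work. The insight that dispersion
neutralizes $b\bar w$, and the change of variable that removes the mean of $a$,
are from \cite{K}. Lemma \ref{Lem1.shell} on lattice points, and its use
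against the term $aw$, are due to \cite{MPS}; the proof that we include uses
the congruence device of Richards \cite{Ri}. Estimates with an exponential
weight placed in a spectral gap are well known, both for inertial manifolds
\cite{Mi,Z} and for unique continuation at infinity \cite{Me,El}. Localization
near a dispersion surface in space-time frequency is familiar from \cite{Bou}.
The passage from equivalence of norms on $\A$ to \eqref{0.lip} is an easy step
of the theory in \cite{Rom1}. Our contribution is the way the two averagings
are merged into one support argument.

The linear estimate is proved in Section \ref{s1} and Theorem \ref{Th0.main} in
Section \ref{s2}. Apart from textbook facts, we quote only the standard
existence theorem for global attractors.

\section{A Carleman estimate for the linearized equation}\label{s1}

Throughout this section $\omega\ne0$, and we are concerned with the equation
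\begin{equation}\label{1.lin}
\Dt v-(1+i\omega)\Dx v+a(t,x)v+b(t,x)\bar v=0,\qquad (t,x)\in\R\times\T^3.
\end{equation}
Functions of $y=(t,x)$ are regarded as functions on $\R^4$ that are periodic in
$x$. We assume that, for some $K\ge1$,
\begin{equation}\label{1.K}
\|a\|_{C^{1/4}}+\|b\|_{C^{1/4}}\le K,\qquad
\|g\|_{C^{1/4}}:=\sup|g|+\sup_{y\ne y'}\frac{|g(y)-g(y')|}{|y-y'|^{1/4}}.
\end{equation}
We write $\mean{a(t)}$ for the mean of $a(t,\cdot)$ over $\T^3$ and $\|\cdot\|$
for the norm of $L^2(\R\times\T^3)$. The norms $\|\cdot\|_{L^2}$ and
$\|\cdot\|_{H^j}=\|(1-\Dx)^{j/2}\cdot\|_{L^2}$ refer to $x$ alone.

The \emph{spectrum} of a function is the support of its distributional Fourier
transform in $(t,x)$. It is a set of frequencies $(\tau,k)\in\R\times\Z^3$,
corresponding to the waves $e^{i(\tau t+k\cdot x)}$. Recall that the spectrum
of $\bar u$ is minus the spectrum of $u$. Also, if $g\in L^\infty$ and
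$u\in L^2$ have compact spectra, then the spectrum of $gu$ lies in the sum of
these spectra.

\begin{theorem}\label{Th1.main}
There is $\theta>K$, depending only on $K$ and $\omega$, with the following
property. If $a,b$ satisfy \eqref{1.K} and $\mean{a(t)}\equiv0$, then
\begin{equation}\label{1.carl}
\|w\|\le9\,\|\Dt w-(1+i\omega)\Dx w-\theta w+aw+b\bar w\|
\end{equation}
for all $w\in L^2(\R,H^2)\cap H^1(\R,L^2)$.
\end{theorem}

\begin{proof}
Put $L=10K^2$ and $\theta=N+\frac12$. The integer $N$ will be chosen in Step 3.

\smallskip
{\it Step 1. The resonant set.} The operator $D=\Dt-(1+i\omega)\Dx-\theta$ is
the Fourier multiplier with symbol
\[
\sigma(\tau,k)=|k|^2-\theta+i(\tau+\omega|k|^2).
\]
Since $|k|^2$ is an integer, $|\sigma|\ge\frac12$ everywhere. Let
$\Sigma=\{|\sigma|\le L\}$, and let $\Pi$ be the orthoprojector of
$L^2(\R\times\T^3)$ onto the functions with spectrum in $\Sigma$. The set
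$\Sigma$ is compact, and
\begin{equation}\label{1.Sigma}
\big||k|^2-N\big|\le L+1,\qquad |\tau+\omega\theta|\le(1+|\omega|)L
\qquad\text{for }(\tau,k)\in\Sigma.
\end{equation}

\smallskip
{\it Step 2. Truncation of the coefficients.} Fix a Schwartz function $\rho$ on
$\R^4$ with integral one whose Fourier transform is supported in the unit ball.
Set $g_R(y)=\int g(y-y'/R)\rho(y')\,dy'$. The spectrum of $g_R$ lies in the
ball of radius $R$, and
\[
\sup|g-g_R|\le R^{-1/4}\|g\|_{C^{1/4}}\int|y'|^{1/4}|\rho(y')|\,dy'.
\]
So we can fix $R\ge L+1$, depending only on $K$, such that
\begin{equation}\label{1.approx}
\sup|a-a_R|+\sup|b-b_R|\le\tfrac14.
\end{equation}
Moreover $\mean{a_R(t)}\equiv0$, so the spectrum of $a_R$ contains no point
with $k=0$.

\smallskip
{\it Step 3. Separation of spectra.} We choose $N$ with the help of the
following fact.

\begin{lemma}\label{Lem1.shell}
For every $R\ge1$ there are arbitrarily large integers $N$ such that any two
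distinct points of the shell $\{k\in\Z^3:\ ||k|^2-N|\le R\}$ are at distance
greater than $R$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Suppose that $k,l$ lie in the shell and $0<|k-l|\le R$. Put $m=k-l$,
$n=k\times m$ and $d=|m|^2$. From $2k\cdot m=|k|^2-|l|^2+d$ we get
$|k\cdot m|\le2R^2$. Hence
\begin{equation}\label{1.dr}
|n|^2=d|k|^2-(k\cdot m)^2=dN+r,\qquad 1\le d\le R^2,\quad |r|\le5R^4.
\end{equation}
We shall find $N$ for which this is impossible.

To the finitely many integer pairs $(d,r)$ in this range we assign distinct
primes $p=p(d,r)$ such that $-d$ is not a square modulo $p$. This can be done
one pair at a time. If $q$ is the product of the primes already used, take a
prime factor $p\equiv3\pmod4$ of $4dq^2-1$. Then $p\nmid dq$, and $d$ is a
square modulo $p$ while $-1$ is not. By the Chinese remainder theorem, there
are arbitrarily large $N$ such that, for all the pairs,
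\[
dN+r\equiv p\pmod{p^2},\qquad p=p(d,r).
\]

For such an $N$, \eqref{1.dr} says that $|n|^2$ is divisible by $p$ but not by
$p^2$. In particular $n\ne0$, so $m$, $n$, $m\times n$ is an orthogonal basis
of $\R^3$. Parseval's identity for the $j$th coordinate vector in this basis
reads
\[
(m\times n)_j^2+d\,n_j^2=(d-m_j^2)|n|^2.
\]
The right-hand side is divisible by $p$, and $-d$ is not a square modulo $p$.
Therefore $p\mid n_j$ for $j=1,2,3$. This gives $p^2\mid|n|^2$, a
contradiction.
\end{proof}

Fix $N>K$ as in the lemma and so large that
\begin{equation}\label{1.N}
2|\omega|\theta>R+2(1+|\omega|)L.
\end{equation}
We claim that
\begin{equation}\label{1.zero}
\Pi(a_Ru)=\Pi(b_R\bar u)=0\qquad\text{whenever }u=\Pi u.
\end{equation}
Let $(\tau,k)\in\Sigma$. If this point were in the spectrum of $a_Ru$, there
would be $(\tau',k')\in\Sigma$ with $0<|k-k'|\le R$. This is excluded by
\eqref{1.Sigma} and the lemma. If it were in the spectrum of $b_R\bar u$, there
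would be $(\tau',k')\in\Sigma$ with $|\tau+\tau'|\le R$. But \eqref{1.Sigma}
and \eqref{1.N} give
\[
|\tau+\tau'|\ge2|\omega|\theta-2(1+|\omega|)L>R.
\]
This proves \eqref{1.zero}.

\smallskip
{\it Step 4. Absorption.} Write $Vw=aw+b\bar w$ and $h=Dw+Vw$, and split
$w=u+z$ with $u=\Pi w$. The real-linear operator $V$ has norm at most $K$. By
\eqref{1.approx} and \eqref{1.zero}, $\|\Pi Vu\|\le\frac14\|u\|$. Since $\Pi$
commutes with $D$, Plancherel's theorem gives
\begin{align*}
\tfrac12\|u\|&\le\|Du\|=\|\Pi(h-Vu-Vz)\|\le\|h\|+\tfrac14\|u\|+K\|z\|,\\
L\|z\|&\le\|Dz\|\le\|Dw\|\le\|h\|+K\|w\|.
\end{align*}
The first line yields $\|u\|\le4\|h\|+4K\|z\|$. Using the second line and
$L=10K^2$, we obtain
\[
\|w\|\le4\|h\|+5K\|z\|\le\tfrac92\|h\|+\tfrac12\|w\|,
\]
which is \eqref{1.carl}.
\end{proof}

For the nonlinear problem we need the following consequence, in which the mean
of $a$ is arbitrary. It bounds the past of a solution by its near future.

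\begin{corollary}\label{Cor1.main}
Let $a,b$ satisfy \eqref{1.K}. There are $\mu,C>0$, depending only on $K$ and
$\omega$, such that every solution $v\in C_b(\R,H^2)\cap C^1_b(\R,L^2)$ of
\eqref{1.lin} satisfies
\begin{equation}\label{1.past}
\int_{-\infty}^0e^{\mu t}\|v(t)\|_{L^2}^2\,dt\le C\int_0^1\|v(t)\|_{L^2}^2\,dt.
\end{equation}
\end{corollary}

\begin{proof}
Put
\[
\varphi(t)=\int_0^t\mean{a(s)}\,ds,\qquad \tilde a=a-\mean{a},\qquad
\tilde b=e^{2i\operatorname{Im}\varphi}\,b.
\]
Since $|\varphi'|\le K$, the functions $\tilde a,\tilde b$ satisfy \eqref{1.K}
with $3K^2$ in place of $K$. Let $\theta>3K^2$ be the exponent that Theorem
\ref{Th1.main} provides for this constant. Fix a smooth function $\chi$ equal
to $1$ for $t\le0$ and to $0$ for $t\ge1$, and set
\[
w=\chi(t)e^{\theta t+\varphi(t)}v.
\]
For $t\le0$ we have
$e^{(\theta+K)t}\le|e^{\theta t+\varphi(t)}|\le e^{(\theta-K)t}$. As
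$\theta>K$, the upper bound shows that $w\in L^2(\R,H^2)\cap H^1(\R,L^2)$.
Equation \eqref{1.lin} becomes
\[
\Dt w-(1+i\omega)\Dx w-\theta w+\tilde aw+\tilde b\bar w
=\chi'(t)e^{\theta t+\varphi(t)}v,
\]
and the right-hand side vanishes for $t\notin[0,1]$. Now \eqref{1.carl} gives
\eqref{1.past} with $\mu=2(\theta+K)$.
\end{proof}

\section{The nonlinear case: reduction to ODEs on the attractor}\label{s2}

From now on the hypotheses of Theorem \ref{Th0.main} are in force, and $S(t)$
denotes the solution semigroup of \eqref{0.eq} in $H^2$. The difference
$v=\Psi_1-\Psi_2$ of two solutions satisfies \eqref{1.lin} with
\begin{equation}\label{2.ab}
a=\int_0^1f_\Psi(\Psi^s,\bar\Psi^s)\,ds,\qquad
b=\int_0^1f_{\bar\Psi}(\Psi^s,\bar\Psi^s)\,ds,
\end{equation}
where $\Psi^s=s\Psi_1+(1-s)\Psi_2$. We first recall the usual forward
estimates.

\begin{lemma}\label{Lem2.smooth}
Let $\Psi_1,\Psi_2$ be solutions on $[0,T]$ whose $H^2$-norms do not exceed
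$r$. Then, for $j=0,1,2$ and $0<t\le T$,
\begin{equation}\label{2.smooth}
\|v(t)\|_{H^j}+t^{1/2}\|v(t)\|_{H^{j+1}}\le C_{r,T}\|v(0)\|_{H^j}.
\end{equation}
\end{lemma}

\begin{proof}
In three dimensions, composition with a smooth function preserves bounded
subsets of $H^2$, and multiplication by an element of $H^2$ is bounded on $H^j$
for $j=0,1,2$. Hence $\|av+b\bar v\|_{H^j}\le C_r\|v\|_{H^j}$. The operator
$U(t)=e^{(1+i\omega)t\Dx}$ is a contraction of $H^j$, and it maps $H^j$ to
$H^{j+1}$ with norm at most $C_Tt^{-1/2}$. The formula
\[
v(t)=U(t)v(0)-\int_0^tU(t-s)(av+b\bar v)(s)\,ds
\]
and Gronwall's inequality bound the first term in \eqref{2.smooth}. Inserting
that bound into the same formula bounds the second.
\end{proof}

Recall that a global attractor is a compact set $\A$ that attracts all bounded
sets and satisfies $S(t)\A=\A$ for $t\ge0$. A semigroup of continuous maps of a
Banach space has a global attractor as soon as it has a compact absorbing set,
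see \cite[Chapter I, Theorem 1.1]{Tem}.

\begin{proposition}\label{Prop2.attr}
The semigroup $S(t)$ has a global attractor $\A$ in $H^2$. Each point of $\A$
is the value at $t=0$ of a solution $\Psi:\R\to\A$. These solutions are
uniformly bounded in $C_b(\R,H^2)\cap C^1_b(\R,L^2)$ and in $C^{1/4}$.
\end{proposition}

\begin{proof}
By \eqref{0.dis}, bounded sets have bounded forward orbits, and the ball $B$ of
radius $C_*+1$ is absorbing. By \eqref{2.smooth} with $j=2$, the maps $S(t)$
are continuous, and $S(1)B$ lies in a translate of a bounded subset of $H^3$.
So the closure of $S(1)B$ is a compact absorbing set, and $\A$ exists.

The solutions $\Psi:\R\to\A$ exist because $S(1)\A=\A$. They are uniformly
bounded in $H^2\subset C(\T^3)$, and the equation then bounds $\Dt\Psi$ in
$L^2$. Thus the increment $u=\Psi(t+s,\cdot+\xi)-\Psi(t,\cdot)$ satisfies
$\|u\|_{L^2}\le C(|s|+|\xi|)$ and $\|u\|_{H^2}\le C$. Agmon's inequality
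$\sup|u|\le C\|u\|_{L^2}^{1/4}\|u\|_{H^2}^{3/4}$ gives the H\"older bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th0.main}]
Take two points of $\A$, solutions $\Psi_1,\Psi_2:\R\to\A$ passing through them
at $t=0$, and $v=\Psi_1-\Psi_2$. All constants below are independent of these
choices. By Proposition \ref{Prop2.attr}, the coefficients \eqref{2.ab} satisfy
\eqref{1.K} with a uniform $K$, and Corollary \ref{Cor1.main} applies to $v$.

Lemma \ref{Lem2.smooth} gives
\[
\|v(0)\|_{H^2}\le C\|v(-1)\|_{H^1}\le C'\|v(t)\|_{L^2},\qquad -3\le t\le-2,
\]
and also $\|v(t)\|_{L^2}\le C\|v(0)\|_{L^2}$ for $0\le t\le1$. Estimate
\eqref{1.past} links these two bounds:
\[
\|v(0)\|_{H^2}^2\le C_1\int_{-3}^{-2}\|v(t)\|_{L^2}^2\,dt
\le C_2\int_0^1\|v(t)\|_{L^2}^2\,dt\le C_3^2\|v(0)\|_{L^2}^2.
\]
Let $P$ be the orthoprojector onto the modes with $|k|^2\le M:=2C_3$. Since
$\|(1-P)v(0)\|_{L^2}\le M^{-1}\|v(0)\|_{H^2}$, we find
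\[
\|v(0)\|_{H^2}\le C_3\|v(0)\|_{L^2}
\le C_3\|Pv(0)\|_{L^2}+\tfrac12\|v(0)\|_{H^2}.
\]
This proves \eqref{0.lip}.

It remains to write down the inertial form. Let $\Lambda:P\A\to\A$ be the
inverse of $P|_{\A}$, which is Lipschitz by \eqref{0.lip}. Since $P$ commutes
with $\Dx$, the projection $\psi=P\Psi$ of any trajectory on $\A$ solves
\begin{equation}\label{2.IF}
\frac{d\psi}{dt}=(1+i\omega)\Dx\psi
-Pf\big(\Lambda(\psi),\overline{\Lambda(\psi)}\big).
\end{equation}
The right-hand side is Lipschitz on $P\A$. Extending each of its real
coordinates, we obtain a globally Lipschitz vector field on the
finite-dimensional space $PH^2$. By uniqueness for this ODE, its solutions
starting in $P\A$ are exactly the projections of the trajectories on $\A$.
\end{proof}

\begin{remark}
Theorem \ref{Th0.main} applies to the classical Ginzburg--Landau equation with
$\omega\ne0$ whenever \eqref{0.dis} holds; see \cite{DGL,K} for conditions on
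the parameters. The hypothesis $\omega\ne0$ is used only in \eqref{1.N}. For
$\omega=0$ the set $\Sigma$ is symmetric under $(\tau,k)\mapsto(-\tau,-k)$, so
conjugation no longer moves it. This agrees with Romanov's example \cite{Rom2}
of such a system without a normally hyperbolic inertial manifold.
\end{remark}

\end{document}
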